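\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof}.\ }{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\ZFL}{\mathsf{ZFL}}
\newcommand{\ZFLK}{\mathsf{ZFLK}}

\title{A short proof of Arai's reduction theorems for
second-order indescribable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Arai's two reduction theorems for $\Pi^1_N$-indescribable cardinals
from one induction on ordinals, with no cut-elimination. The proof shows that
both hold vacuously: their iterated Mahlo hypotheses are refutable in
$\mathsf{ZF}+(V=L)$. If the parameters responsible for this are removed, the
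conservation theorem becomes false, provided that indescribable cardinals are
consistent. The bound on definable countable ordinals survives, and holds for
every extension of $\mathsf{ZF}+(V=L)$.
\end{abstract}

\section{Introduction}

In \cite{liftupK} T.~Arai proposed iterated Mostowski collapsings and Mahlo
operations as a means of reducing weak compactness, and in \cite{liftupZF} he
bounded the provably countable ordinals of $\ZFL:=\mathsf{ZF}+(V=L)$. The main
results of \cite{liftupII}, Theorems 5.3 and 5.4 there, are the corresponding
statements for a $\Pi^1_N$-indescribable cardinal $\K$. We give a short proof
of both, with statements and definitions unchanged, cf.\ Theorems
\ref{th:cons} and \ref{th:ctbl}.

Recall the Mahlo operations $M_k$. For a class $A$ of ordinals and a limit
ordinal $\pi$, $\pi\in M_k(A)$ means that for all $B\subset\pi$, each
$\Pi^1_k$-sentence true in $\langle L_\pi,\in,B\rangle$ is true in
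$\langle L_\rho,\in,B\cap\rho\rangle$ for some $\rho\in A\cap\pi$. Thus $\pi$
is $\Pi^1_k$-indescribable iff $\pi\in M_k(ORD)$. By reflecting a tautology we
have
\begin{equation}\label{eq:nonempty}
\pi\in M_k(A)\ \Rightarrow\ A\cap\pi\neq\emptyset .
\end{equation}

The proof in \cite{liftupII}, the only earlier one known to us, embeds set
theory in an operator controlled infinitary calculus. It then eliminates cuts
and reflection rules, working in an intuitionistic fixed point theory. Ours
needs only (\ref{eq:nonempty}) and the fact that a Skolem hull contains its
generators. A cardinal $\pi$ in one of Arai's classes
$Mh_{k,n}(\vec\alpha)[\Theta]$ has to reflect on classes with smaller indices
from a hull, and $\pi$ itself is in that hull. If $\pi$ lies below all
components of $\vec\alpha$, this starts an infinite descent.

So the theorems are true for a reason which was not intended: \emph{the
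theories to which indescribability is reduced are inconsistent}. In
particular, Theorem 2.8 of \cite{liftupII}, which says that their axioms follow
from indescribability, is false unless $\ZFL$ refutes
$\Pi^1_N$-indescribable cardinals. We do not claim a reduction to any
consistent hierarchy of Mahlo classes.

The cause is not a misprint. Putting $\pi$ into the hull is deliberate, and is
used in subsection 2.1 of \cite{liftupK} to reach the greatly Mahlo cardinals
of Baumgartner, Taylor and Wagon \cite{BTW}. We show in Theorem \ref{th:fail}
that without this device the axioms do follow from indescribability, but
conservation fails even for first-order sentences over $L_\K$. The argument
adapts the classical one that the least greatly Mahlo cardinal is not weakly
compact. On the other hand, the ordinal bound has a non-vacuous form, Theorem
\ref{th:bound}, which comes from the usual least witness argument for Skolem
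hulls. The results on first-order reflection in \cite{consv,Mahlo} are not
affected. There the index of a class has to belong to each member of the class,
and this blocks the descent.

The paper is arranged as follows. Section \ref{sec:ord} recalls the definitions
and proves the descent lemma. Section \ref{sec:free} treats the classes without
parameters, and is needed only for Theorem \ref{th:fail}. The theorems are
drawn in section \ref{sec:thm}.

\section{Ordinals and Mahlo classes}\label{sec:ord}

We work in $\ZFL$ with constants for $\omega_1$ and for a regular cardinal
$\K$. The integers $N,n\geq1$ are fixed, and $0\leq k<N$. The definitions in
this section are those of \cite{liftupII}.

$I$ is a formal symbol for the order type of $ORD$. Ordinals below
$\varepsilon_{I+1}$ are represented by codes of Cantor normal forms, and are
identified with their codes. Put $\omega_0(I+1)=I+1$ and
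$\omega_{m+1}(I+1)=\omega^{\omega_m(I+1)}$. For each $m$, transfinite induction
up to $\omega_m(I+1)$ is provable, cf.\ \cite{liftupZF}. Below, the indices
$\alpha,\gamma,\nu$ are less than $\omega_{n+1}(I+1)$. $Reg$ consists of
$\omega_1$ and the regular cardinals above $\K$.

\begin{definition}\label{df:hull}\rm
By recursion on $\alpha$, let
\[
\Psi_{\kappa,n}\alpha:=\min(\{\kappa\}\cup\{\beta<\kappa:
\Hl_{\alpha,n}(\beta\cup\{\kappa\})\cap\kappa\subset\beta\})
\quad(\kappa\in Reg\cup\{I\}),
\]
where $\Hl_{\alpha,n}(X)$ is the closure of $X\cup\{0,\omega_1,\K,I\}$ under
the following partial functions.
\begin{enumerate}
\item Addition, $\xi\mapsto\omega^\xi$ for $\xi<\omega_n(I+1)$, and
$\kappa\mapsto\kappa^+$ for $\K\leq\kappa\in Reg$.
\item For each $\Sigma_n$-formula $\theta$, the function sending $\vec a$ to
the unique $b$ such that $\theta(b,\vec a)$.
\item $(\kappa,\gamma)\mapsto\Psi_{\kappa,n}\gamma$ and
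$(\kappa,\gamma,\delta)\mapsto F_{\kappa,\gamma}(\delta)$ for $\gamma<\alpha$.
\end{enumerate}
Here $F_{\kappa,\gamma}$ is the Mostowski collapse of the $\Sigma_1$-Skolem
hull of $\Psi_{\kappa,n}\gamma\cup\{\kappa\}$ in $L$ if
$\kappa\in Reg\cap\Hl_{\gamma,n}(\kappa)$, and of the $\Sigma_n$-Skolem hull
of $\Psi_{I,n}\gamma$ if $\kappa=I$. It is extended by sending $I$ to the
height of the collapsed hull.
\end{definition}

The details will not matter. We use three immediate consequences, and only the
first of them for Arai's theorems.
\begin{description}
\item[(H1)] $X\subset\Hl_{\alpha,n}(X)$.
\item[(H2)] Each set which is $\Sigma_n$-definable from $\omega_1$ and $\K$ is
an element of $\Hl_{\alpha,n}(X)$.
\item[(H3)] $\Hl_{\alpha,n}(X)$ is monotone in $\alpha$ and $X$, has
cardinality at most $|X|+\aleph_0$, and is the union of the
$\Hl_{\alpha,n}(Y)$ for finite $Y\subset X$.
\end{description}

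For sequences $\vec\nu=(\nu_0,\ldots,\nu_{m-1})$ and
$\vec\alpha=(\alpha_0,\ldots,\alpha_{m-1})$, and $i<m$, write
\begin{gather*}
\vec\alpha[i]:=(\alpha_i,\ldots,\alpha_{m-1}),\qquad
(\vec\nu\bullet\vec\alpha)[i]:=(\nu_i,\alpha_{i+1},\ldots,\alpha_{m-1}),\\
\vec\nu<_X\vec\alpha\ :\Leftrightarrow\
\forall i<m\,[\nu_i<\alpha_i\ \&\ \nu_i\in\Hl_{\nu_i,n}(X)].
\end{gather*}

\begin{definition}\label{df:Mh}\rm
(Definition 2.3 of \cite{liftupII}.) Let $\Theta\subset\K+1$ be finite.
\begin{enumerate}
\item For $\vec\alpha$ of length $N-k$, $\pi\in Mh_{k,n}(\vec\alpha)[\Theta]$
iff $\pi\leq\K$ is a regular cardinal and
\begin{equation}\label{eq:Mh}
\forall\vec\nu<_{\Theta\cup\{\pi\}\cup\pi}\vec\alpha\
\Bigl[\pi\in M_k\Bigl(\bigcap_{i<N-k}
Mh_{k+i,n}((\vec\nu\bullet\vec\alpha)[i])[\Theta\cup\{\pi\}]\Bigr)\Bigr].
\end{equation}
\item For $\vec\alpha$ of length $N$,
$\Psi^{\vec\alpha,\Theta}_{\K,n}(\alpha)$ is the least $\pi<\K$ such that
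\begin{equation}\label{eq:Psi}
\pi\in\bigcap_{i<N}Mh_{i,n}(\vec\alpha[i])[\Theta\cup\{\pi\}]
\quad\&\quad\Hl_{\alpha,n}(\Theta\cup\pi)\cap\K\subset\pi .
\end{equation}
It is $\K$ if there is no such $\pi$.
\end{enumerate}
\end{definition}

Since $\pi\in M_k(A)$ depends only on $A\cap\pi$, (\ref{eq:Mh}) is a recursion
on $\pi$ and has a unique solution. In \cite{liftupII} the second clause is
introduced for $\alpha\geq\max_i\alpha_i$, but the notation occurs in Theorem
5.4 with a smaller $\alpha$. We therefore allow any $\alpha$.

\begin{lemma}[Descent]\label{lem:descent}
If $\pi\in Mh_{k,n}(\vec\alpha)[\Theta]$, then $\alpha_i\leq\pi$ for some
$i<N-k$.
\end{lemma}
\begin{proof}
Otherwise let $\pi$ be least such that, for some $\vec\alpha$ and $\Theta$,
$\pi\in Mh_{k,n}(\vec\alpha)[\Theta]$ and $\pi<\alpha_i$ for all $i$. Put
$\vec\nu=(\pi,\ldots,\pi)$. Then
$\vec\nu<_{\Theta\cup\{\pi\}\cup\pi}\vec\alpha$ by (H1). By
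(\ref{eq:nonempty}), the intersection in (\ref{eq:Mh}) has an element
$\rho<\pi$. Its term for $i=0$ gives
\[
\rho\in Mh_{k,n}((\pi,\alpha_1,\ldots,\alpha_{N-k-1}))[\Theta\cup\{\pi\}].
\]
Every component of this sequence exceeds $\rho$, contrary to the minimality of
$\pi$.
\end{proof}

\noindent{\bf Remark}.
The conflict with Theorem 2.8 of \cite{liftupII} can be traced to the proof of
Lemma 2.6.3 there. That proof picks an injection $f$ which maps
$\Hl_{\alpha,n}(\Theta\cup\{\pi\}\cup\pi)$ into $\pi$ for every weakly
inaccessible $\pi\leq\K$. Such an $f$ is injective and regressive on the
inaccessibles below $\K$. By Fodor's lemma it does not exist when $\K$ is
Mahlo.

\section{Mahlo classes without parameters}\label{sec:free}

In this section we delete $\Theta\cup\{\pi\}$ from (\ref{eq:Mh}), and show that
one $\Pi^1_N$-property of $\K$ puts it into all of the resulting classes.

\begin{definition}\rm
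In the first two clauses, sequences have length $N-k$.
\begin{enumerate}
\item $\pi\in Mh^-_{k,n}(\vec\alpha)$ iff $\pi\leq\K$ is a regular cardinal and
\[
\forall\vec\nu<_\pi\vec\alpha\ \Bigl[\pi\in M_k\Bigl(\bigcap_{i<N-k}
Mh^-_{k+i,n}((\vec\nu\bullet\vec\alpha)[i])\Bigr)\Bigr].
\]
\item Let $\prec$ be a well ordering of a cardinal $\kappa$, and write
$\vec b\prec\vec a$ for $\forall i(b_i\prec a_i)$. For
$\vec a\in\kappa^{N-k}$, $\pi\in S^\prec_k(\vec a)$ iff $\pi\leq\kappa$ is a
regular cardinal and
\begin{equation}\label{eq:S}
\forall\vec b\in\pi^{N-k}\Bigl[\vec b\prec\vec a\to\pi\in M_k\Bigl(
\bigcap_{i<N-k}S^\prec_{k+i}((\vec b\bullet\vec a)[i])\Bigr)\Bigr].
\end{equation}
\item $\kappa\in G$ iff $\kappa$ is inaccessible and
$\kappa\in S^\prec_k(\vec a)$ for all well orderings $\prec$ of $\kappa$, all
$k<N$ and all $\vec a\in\kappa^{N-k}$.
\end{enumerate}
\end{definition}

The class $G$ is modelled on the greatly Mahlo cardinals. We use the following
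standard facts, cf.\ \cite{Kanamori}, bearing in mind that $V=L$. A
$\Pi^1_N$-indescribable cardinal is inaccessible. Inaccessibility of $\pi$ is
expressed by a $\Pi^1_1$-sentence on $L_\pi$, and implies $L_\pi=V_\pi$. On
such $L_\pi$, finitely many parameters can be coded uniformly by one subset of
$\pi$. Truth of $\Pi^1_k$-formulae on such $L_\pi$ has a uniform definition
$\sigma_k$, which is $\Pi^1_k$ for $k>0$ and $\Sigma^1_1$ for $k=0$.

\begin{proposition}\label{prp:complexity}
For inaccessible $\pi\leq\kappa$ and $\vec a\in\pi^{N-k}$, the statement
$\pi\in S^\prec_k(\vec a)$ is uniformly $\Pi^1_{k+1}$ on $L_\pi$ in the
parameters ${\prec}\cap\pi^2$ and $\vec a$. The statement $\kappa\in G$ is
expressed on $L_\kappa$ by a $\Pi^1_N$-sentence without parameters.
\end{proposition}
\begin{proof}
If $\rho$ and the components of $\vec c$ are below $\beta<\pi$, the recursion
which decides $\rho\in S^\prec_j(\vec c)$ consults only ${\prec}\cap\beta^2$,
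and is carried out correctly in $V_\pi$. So this relation of $\rho$ and
$\vec c$ is uniformly first-order on
$\langle L_\pi,\in,{\prec}\cap\pi^2\rangle$. Next, for an enumeration
$\varphi_e$ of the $\Pi^1_k$-sentences, $\pi\in M_k(A)$ says on $L_\pi$ that
\[
\forall B\,\forall e\,[\sigma_k(e,B)\to\exists\rho\in A\,
(\langle L_\rho,\in,B\cap\rho\rangle\models\varphi_e)].
\]
The consequent is first-order in $A$ and $B$, so (\ref{eq:S}) is
$\Pi^1_{k+1}$. Finally, being a well ordering of an inaccessible $\kappa$ is
first-order on $L_\kappa$, since every $\omega$-sequence from $\kappa$ is in
$L_\kappa$. Quantifying universally over $\prec$ and $\vec a$ gives the second
assertion.
\end{proof}

The induction in the next proof is Arai's, cf.\ Lemma 2.7 of \cite{liftupII}
and Lemma 2.6 of \cite{Mahlo}.

\begin{lemma}\label{lem:G}
If $\kappa$ is $\Pi^1_N$-indescribable, then $\kappa\in G$ and
$G\cap\kappa\neq\emptyset$.
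\end{lemma}
\begin{proof}
Fix $\prec$. We show $\kappa\in S^\prec_k(\vec a)$ by downward induction on
$k$, with a subsidiary $\prec$-induction on $a_0$. Given $\vec b\prec\vec a$,
put
\[
X=\bigcap_{0<i<N-k}S^\prec_{k+i}((\vec b\bullet\vec a)[i]),\qquad
Y=S^\prec_k((\vec b\bullet\vec a)[0]).
\]
We have $\kappa\in M_{k+1}(X)$. For $k=N-1$ this is the assumption, with
$X=ORD$. For $k<N-1$ it is the instance $\vec b[1]$ of
$\kappa\in S^\prec_{k+1}(\vec a[1])$. Also $\kappa\in Y$ by the subsidiary
induction hypothesis.

By Proposition \ref{prp:complexity}, one $\Pi^1_{k+1}$-sentence with parameters
says on $L_\pi$ that $\pi$ is inaccessible, exceeds the components of $\vec a$
and $\vec b$, and is in $Y$. It holds on $L_\kappa$. Reflecting it into $X$
together with any given true $\Pi^1_k$-sentence, we obtain
$\kappa\in M_k(X\cap Y)$, as required.

Thus $\kappa\in G$. Since this is a $\Pi^1_N$-sentence on $L_\kappa$, it holds
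of some smaller ordinal.
\end{proof}

\begin{lemma}\label{lem:GMh}
If $\K\in G$, then $\K\in Mh^-_{k,n}(\vec\alpha)$ for every $\vec\alpha$ of
length $N-k$.
\end{lemma}
\begin{proof}
Let $\gamma=\max_i\alpha_i$. For infinite cardinals $\pi\leq\K$, let $C_\pi$
consist of the $\alpha_i$ and of the (codes of) ordinals in
$\Hl_{\gamma,n}(\pi)$. By (H1) and (H3), $|C_\pi|=\pi$, and the sequence of the
$C_\pi$ is increasing and continuous at limit cardinals. Join a bijection
$\omega\to C_\omega$ with bijections
$\pi^+\setminus\pi\to C_{\pi^+}\setminus C_\pi$ for $\pi<\K$. This gives a
bijection $h:\K\to C_\K$ which maps each infinite cardinal $\pi\leq\K$ onto
$C_\pi$. Well order $\K$ by $a\prec b:\Leftrightarrow h(a)<h(b)$.

We show by induction on $\pi$ that, for all $j<N$ and all $\vec a\in\K^{N-j}$
with $\forall i(h(a_i)\leq\gamma)$,
\[
\pi\in S^\prec_j(\vec a)\ \Rightarrow\ \pi\in Mh^-_{j,n}(h(\vec a)).
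\]
Let $\pi\in S^\prec_j(\vec a)$ and $\vec\nu<_\pi h(\vec a)$. By (H3) each
$\nu_i$ is in $C_\pi$, so $\vec\nu=h(\vec b)$ for a $\vec b\prec\vec a$ in
$\pi^{N-j}$. Hence $\pi\in M_j(A)$ for
$A=\bigcap_iS^\prec_{j+i}((\vec b\bullet\vec a)[i])$. The induction hypothesis
yields
$A\cap\pi\subset\bigcap_iMh^-_{j+i,n}((\vec\nu\bullet h(\vec a))[i])$, which
proves the implication. Now take $\pi=\K$, $j=k$ and
$\vec a=h^{-1}(\vec\alpha)$.
\end{proof}

\section{Theorems}\label{sec:thm}

The theories of \cite{liftupII} are defined as follows. Let
$b_n=\Psi_{\K^+,n}(\omega_{n-1}(I+1))$, let $a_n$ be the value of the binary
Veblen function at $(b_n,b_n)$, and for $0\leq k<N$ put
\begin{align*}
\gamma_{k,n}&:=\omega_{n-1}(I+1)+1+a_n(N-k),\\
\vec\alpha_{k,n}&:=(\gamma_{k,n},\ldots,\gamma_{N-1,n}),\\
\ZFLK_{k,n}&:=\ZFL+(\K\in Mh_{k,n}(\vec\alpha_{k,n})[\emptyset]),\\
\ZFLK_N&:=\ZFL+(\K\text{ is $\Pi^1_N$-indescribable}).
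\end{align*}
Also $\ZFLK_k:=\bigcup_{n\geq1}\ZFLK_{k,n}$. A $\Sigma^1_m(\K)$-sentence is a
$\Sigma^1_m$-sentence interpreted over $L_\K$.

Each component of $\vec\alpha_{k,n}$ is greater than $I$, and hence than $\K$.
So Lemma \ref{lem:descent} gives, for all $k<N$ and $n\geq1$,
\begin{equation}\label{eq:empty}
\ZFL\vdash\forall\Theta\,
\bigl(Mh_{k,n}(\vec\alpha_{k,n})[\Theta]=\emptyset\bigr).
\end{equation}

\begin{theorem}[Theorem 5.3 of \cite{liftupII}]\label{th:cons}
Let $0\leq k<N$. Each $\Sigma^1_{k+2}(\K)$-sentence provable in $\ZFLK_N$ is
provable in $\ZFLK_{k,n}$ for some $n$. Thus $\ZFLK_N$ is
$\Sigma^1_{k+2}(\K)$-conservative over $\ZFLK_k$.
\end{theorem}
\begin{proof}
By (\ref{eq:empty}), $\ZFLK_{k,n}$ is inconsistent for every $n\geq1$.
\end{proof}

\begin{theorem}[Theorem 5.4 of \cite{liftupII}]\label{th:ctbl}
Let $\varphi$ be a first-order formula such that
$\ZFLK_N\vdash\exists x\in L_{\omega_1}\varphi(x)$. Then for some $n$, $\ZFL$
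proves
\begin{multline*}
\exists\kappa<\K\,\bigl(\kappa=
\Psi^{\vec\alpha_{0,n},\emptyset}_{\K,n}(\omega_{n-1}(I+1))\bigr)\to\\
\forall\alpha\,[\alpha=\Psi_{\omega_1,n}(\omega_{n-1}(I+1))\to
\exists x\in L_\alpha\,\varphi(x)].
\end{multline*}
\end{theorem}
\begin{proof}
Take any $n\geq1$. By (\ref{eq:empty}) with $k=0$, no $\pi$ satisfies
(\ref{eq:Psi}) for $\vec\alpha=\vec\alpha_{0,n}$. So $\ZFL$ proves
$\Psi^{\vec\alpha_{0,n},\emptyset}_{\K,n}(\alpha)=\K$ for all $\alpha$, and
refutes the antecedent.
\end{proof}

The bound in Theorem \ref{th:ctbl} can be obtained without the refutable
antecedent. The next theorem implies that whenever an extension of $\ZFL$,
such as $\ZFLK_N$, proves $\exists x\in L_{\omega_1}\varphi(x)$, the same
theory proves that a witness exists below Arai's ordinal.

\begin{theorem}\label{th:bound}
Let $\varphi(x)$ be a formula in the language $\{\in,\K,\omega_1\}$ with only
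$x$ free. For all sufficiently large $n$,
\[
\ZFL\vdash\exists x\in L_{\omega_1}\varphi(x)\to
\exists x\in L_{\Psi_{\omega_1,n}(\omega_{n-1}(I+1))}\,\varphi(x).
\]
\end{theorem}
\begin{proof}
Let $n$ be so large that `$\delta$ is the least ordinal with
$\exists x\in L_\delta\,\varphi(x)$' is $\Sigma_n$ in $\omega_1,\K$. Under the
antecedent this $\delta$ exists and is countable. Put
$\alpha=\omega_{n-1}(I+1)$ and $\beta=\Psi_{\omega_1,n}\alpha$. Either
$\beta=\omega_1$, or by (H2)
$\delta\in\Hl_{\alpha,n}(\beta\cup\{\omega_1\})\cap\omega_1\subset\beta$. In
both cases $L_\delta\subset L_\beta$.
\end{proof}

Finally, Theorem \ref{th:cons} does not carry over to the classes without
parameters. Let
\[
\ZFLK^-_k:=\ZFL+\{\K\in Mh^-_{k,n}(\vec\alpha_{k,n}):n\geq1\}.
\]

\begin{theorem}\label{th:fail}
Each $\ZFLK^-_k$ $(0\leq k<N)$ is a subtheory of $\ZFLK_N$. If $\ZFLK_N$ is
consistent, there is a first-order sentence $\psi$ such that $\psi^{L_\K}$ is
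provable in $\ZFLK_N$, but in no $\ZFLK^-_k$.
\end{theorem}
\begin{proof}
The first assertion follows from Lemmata \ref{lem:G} and \ref{lem:GMh}. Let
$\psi$ be $\exists\kappa(\kappa\in G)$. For inaccessible $\K$ we have
$L_\K=V_\K$, so $\psi^{L_\K}$ is equivalent to $G\cap\K\neq\emptyset$ by
Proposition \ref{prp:complexity}. Hence $\ZFLK_N\vdash\psi^{L_\K}$ by Lemma
\ref{lem:G}.

Take a model of $\ZFLK_N$, and reinterpret the constant $\K$ as the least
element of $G$. The definition of $G$ does not mention this constant, so
$\psi^{L_\K}$ is now false. By Lemma \ref{lem:GMh} the new structure is a model
of every $\ZFLK^-_k$.
\end{proof}

Only (H1) and (H3) were used about the hulls in this proof. Closing the hulls
under countably many further finitary functions would therefore not restore
conservation.

\end{document}
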